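\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\trk}{\operatorname{Tr}^+K}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Zeros of low-energy states]{The zeros of low-energy states follow the magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zeros of linear combinations of low-energy eigensections of the
magnetic Laplacian on a compact real-analytic manifold, in any dimension and
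for any analytic field. We bound the distance from the zero current of such a
state to the field, and show that the bound is sharp in each of its
parameters. It follows that the zeros are asymptotically distributed according
to the field wherever the states are not exponentially small. In particular,
the theorem of Nonnenmacher--Voros and Shiffman--Zelditch that
equidistribution of mass implies equidistribution of zeros holds for the
almost-K\"ahler quantization of every compact integral symplectic manifold,
provided the almost-complex structure is chosen analytic.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(X,g)$ be a compact, connected, oriented Riemannian manifold of dimension
$d\ge2$, and let $L\to X$ be a Hermitian line bundle with a unitary
connection. In a local unit frame we write $\nabla=d-iA$, so that
$\omega=dA$ is the magnetic field. We also fix a real function $V$ on $X$.
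Our only hypothesis is that
\begin{equation}\label{analytic}
X,\ g,\ \omega\ \text{and}\ V\ \text{are real-analytic.}
\end{equation}
Nothing is assumed about the rank of $\omega$. For $k\ge1$ consider the
operator
\[
P_k=\nabla^*\nabla+kV
\]
on sections of $L^k$. For $\lambda\ge0$, let $\calE_k(\lambda)$ be the span of
its eigensections with eigenvalue at most $\lambda^2$. Functions on $X$ will
be integrated against the Riemannian measure normalized to have total mass
one. We write $|U|$ for the measure of a set $U$, $\norm{\cdot}$ for the $L^2$
norm, and $B(x,r)$ for a Riemannian ball.

The case that motivates us is that of a symplectic form $\omega$. Define $K$ by
$g(u,Kv)=\omega(u,v)$ and take $V=-\trk$, where
$\trk=\frac12\operatorname{Tr}(K^*K)^{1/2}$. This function is analytic because
$K$ is invertible. By \cite{GU,MM}, the spectrum of $P_k$ then consists of a
cluster that stays bounded as $k\to\infty$, and of eigenvalues of size at least
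a constant times $k$. The span $\calH_k$ of the eigensections in the cluster is
the almost-K\"ahler quantization of Borthwick and Uribe \cite{BU1}. Thus
$\calH_k=\calE_k(\lambda)$ for a fixed $\lambda$ and all large $k$. When
$(X,g,\omega)$ is K\"ahler, $\calH_k$ is the space of holomorphic sections of
$L^k$.

Borthwick and Uribe proved in \cite{BU} that the projectors $\Pi_k$ onto
$\calH_k$ add up to a Fourier integral operator of Hermite type, just as the
Bergman projectors do. This transfers to symplectic manifolds a large body of
K\"ahler asymptotics, all of it insensitive to errors of size $O(k^{-\infty})$.
It does not transfer the following basic result of the K\"ahler theory.

\begin{theorem}[\cite{NV,SZ}]\label{Kahler}
Suppose $(X,g,\omega)$ is K\"ahler, and let $s_k$ be holomorphic sections of
$L^k$ such that $|s_k|^2\to1$ weakly as measures. Then the zero divisors of the
$s_k$, divided by $k$, converge as currents to $\omega/2\pi$.
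\end{theorem}

The proof rests on the Poincar\'e--Lelong formula, which recovers the zeros of
a holomorphic section from its modulus. The same is true of the later versions
for modular forms \cite{Ru}, for small scales \cite{CZ} and for big line
bundles \cite{BB}. No such formula is available for $\calH_k$ when the
almost-complex structure is not integrable. Nor can asymptotic expansions take
its place. We will see in Proposition \ref{Smoothing} that the conclusion can be
destroyed by changing $\Pi_k$ by $O(k^{-\infty})$, so it is false for the
generalized Szeg\"o projectors of \cite{BG} as a class. We will show that it is
nevertheless true for the spectral projector, and in fact for arbitrary
magnetic fields.

To state the results, let $s\in\calE_k(\lambda)$ be non-zero. Its zero set has
measure zero, and off this set we define the gradient of its phase,
\[
\alpha_s=\im\frac{\nabla s}{s}.
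\]
We will see that this one-form is integrable. The \emph{zero current} $Z_s$ is
then defined by
\begin{equation}\label{Zdef}
2\pi Z_s=k\omega+d\alpha_s .
\end{equation}
If $s$ is represented by the function $f$ in a unit frame, then
$\alpha_s=d\arg f-kA$ and $2\pi Z_s=d(d\arg f)$. So $Z_s$ is supported on the
zero set. Where $s$ vanishes transversally it is the current of integration
over that set, and if $s$ is holomorphic it is the divisor of $s$. We measure
its distance from the field in the flat norm,
\[
\norm{T}_\flat=\sup\bigl\{\,|\inner{T}{\varphi}|\;;\;
\varphi\ \text{a smooth $(d-2)$-form with}\ \sup|d\varphi|\le1\,\bigr\}.
\]
Finally, let
\[
\Theta(s)=\log\norm{s}-\int_X\log|s|\ \ge\ 0 .
\]
This compares the quadratic and geometric means of $|s|$, and involves no
information about the phase. Our main results are the following two estimates.
Here and below, constants depend only on $(X,g,\omega,V)$.

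\begin{theorem}\label{One}
There is a constant $C$ such that for all $k\ge1$, $\lambda\ge0$ and all
non-zero $s\in\calE_k(\lambda)$,
\[
\norm{2\pi Z_s-k\omega}_\flat+\int_X|\alpha_s|
\ \le\ C\Bigl(\lambda+\sqrt{k\,(1+\Theta(s))}\,\Bigr).
\]
Moreover $\Theta(s)\le C(k+\lambda)$.
\end{theorem}

\begin{theorem}\label{Two}
There are constants $C,r_0>0$ such that for all $k$, $\lambda$ and $s$ as
above, and every ball $B\subset X$ of radius $r\le r_0$,
\[
\frac1{|B|}\int_B|\alpha_s|\ \le\
C\biggl(\lambda+kr+\frac1r+\frac1r\log\frac{\norm{s}^2}{\int_B|s|^2}\biggr).
\]
\end{theorem}

The dependence on $k$, on $\Theta$ and on $\lambda$ in the first estimate of
Theorem \ref{One} is optimal, as we show in \S\ref{sharp.sec}. Theorem
\ref{Two} has the following consequence.

\begin{corollary}\label{Equi}
Let $s_k\in\calE_k(\lambda_k)$, with $\norm{s_k}=1$ and $\lambda_k=o(k)$. Let
$E$ be the closed set of points near which the $s_k$ are not exponentially
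small:
\[
E=\Bigl\{\,x\in X\;;\;\lim_{k\to\infty}\frac1k\log\int_{B(x,r)}|s_k|^2=0
\ \text{ for every } r>0\,\Bigr\}.
\]
Then $\int_E|\alpha_{s_k}|=o(k)$, and $k^{-1}Z_{s_k}\to\omega/2\pi$ as currents
on the interior of $E$. In particular, if $|s_k|^2$ converges weakly to a
measure of full support, then
\[
\norm{k^{-1}Z_{s_k}-\omega/2\pi}_\flat\to0 .
\]
\end{corollary}

Every compact symplectic manifold has an analytic structure in which $\omega$ is
analytic \cite{KL}. It then has analytic compatible almost-complex structures,
namely $J=K(K^*K)^{-1/2}$ for any analytic metric. So Corollary \ref{Equi}
extends Theorem \ref{Kahler} to all compact integral symplectic manifolds. It
applies equally to superpositions of the first $o(k)$ Landau levels, and to
degenerate fields. When $d=3$ it says that the vortex lines of a delocalized
low-energy state run, on average, along the field lines, with one vortex line
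per quantum of flux.

Theorem \ref{Two} also gives information at small scales. Suppose
$\lambda\le kr$ and $kr^2\ge1$, and that every ball of radius $r$ carries at
least a fraction $e^{-kr^2}$ of the mass of $s$. Then for $\varphi$ supported
in a ball of radius $R\ge r$,
\[
|\inner{2\pi Z_s-k\omega}{\varphi}|\le C\,kr\,R^d\sup|d\varphi| .
\]
Thus the zeros are equidistributed at every scale $R\gg r$.

In the symplectic setting, convergence of zero currents was proved by Donaldson
\cite{Do} for the uniformly transverse sections that he constructed; see also
\cite{MS}. The identity (\ref{Zdef}), and the idea of using it through an $L^1$
bound on $\nabla s/s$, come from his paper, where the bound is a consequence of
transversality. Zeros of random almost holomorphic sections were studied by
Bleher, Shiffman and Zelditch \cite{BSZ} by means of the Kac--Rice formula. Our
estimates hold for every state, with neither transversality nor randomness.

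The results have two limitations. First, they concern currents, so zeros are
counted with signs, and we give no upper bound for the volume of the zero set.
Second, we do not know whether Corollary \ref{Equi} holds for $\calH_k$ when the
data are only smooth. By the coarea formula, $\int|d\arg f|$ is $\pi$ times the
average over $\theta$ of the nodal volume of $\re(e^{i\theta}f)$. Our estimates
are therefore akin to Yau's upper bound for nodal sets, which holds for analytic
metrics \cite{DF}, and to which smooth counterexamples have recently been given
\cite{OA}.

\medskip
\textit{Plan of the proof.}
On a ball of radius $\rho$ there is a gauge in which $A=O(\rho)$. In that gauge
a low-energy state oscillates at frequency $k\rho+\lambda$, rather than $k$. In
\S\ref{ext.sec} we turn this into a bound for the holomorphic extension of the
state to a complex polydisc of radius comparable to $\rho$. In
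\S\ref{phase.sec} we show that the variation of the argument of a bounded
holomorphic function, over the real points, is controlled by its modulus at any
one real point. This inequality replaces the Poincar\'e--Lelong formula. The
result is that $|\alpha_s|$ is on average at most a constant times
$\lambda+k\rho+(1+\Theta)/\rho$, and it remains to choose $\rho$.

The use of complexification and one-variable function theory follows Donnelly
and Fefferman \cite{DF}. The treatment of eigenfunctions and their sums by
adding a variable is taken from Lin \cite{Li} and Jerison and Lebeau \cite{JL}.

\section{Holomorphic extension of low-energy states}\label{ext.sec}

We write $D(r)$ for the open polydisc of radius $r$ about the origin. The one
result from elliptic theory that we need is interior analyticity, in its
standard quantitative form.

\begin{lemma}[\cite{MN}; see also \cite{Ho}, \S7.5]\label{Elliptic}
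Let $\calL$ be a second-order linear differential operator in $N$ variables
whose coefficients are holomorphic and bounded by $C_0$ on $D(1)\subset\bbC^N$.
Suppose that on $(-1,1)^N$ the matrix of its second-order coefficients is real
and bounded below by $C_0^{-1}I$. Then there are constants $\delta\in(0,1)$ and
$C$, depending only on $N$ and $C_0$, with the following property. If $G$ is a
smooth solution of $\calL G=0$ on $(-1,1)^N$, then $G$ extends holomorphically
from $(-\delta,\delta)^N$ to $D(\delta)$, and
\[
\sup_{D(\delta)}|G|\le C\,\norm{G}_{L^2((-1,1)^N)} .
\]
\end{lemma}

\subsection{Coordinates and gauge}
By (\ref{analytic}) and compactness, there are constants $r_1>0$ and $a\ge1$,
and for each $x\in X$ analytic coordinates $y$ centered at $x$, such that:
\begin{enumerate}
\item The cubes $Q(x,r)=\{\max_j|y_j|<r\}$ are defined for $r\le r_1$, and
\[
B(x,r/a)\subset Q(x,r)\subset B(x,ar).
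\]
\item The functions $g_{ij}$, $g^{ij}$, $(\det g)^{\pm1/2}$, $\omega_{ij}$ and
$V$ extend holomorphically to $D(r_1)$, with bounds independent of $x$.
\end{enumerate}
Here $\omega=\sum_{i<j}\omega_{ij}\,dy_i\wedge dy_j$ and
$\omega_{ji}=-\omega_{ij}$. The form $A=\sum A_j\,dy_j$ given by
\[
A_j(y)=\sum_i y_i\int_0^1 t\,\omega_{ij}(ty)\,dt
\]
is a primitive of $\omega$. Since the cube is simply connected, $L$ has a smooth
unit frame $e$ over $Q(x,r_1)$ with $\nabla e=-iA\otimes e$. The $A_j$ are
holomorphic on $D(r_1)$, where they satisfy
\begin{equation}\label{gauge}
|A_j(y)|\le C|y| .
\end{equation}
For a section $s$ of $L^k$ we define the function $f_x$ on $Q(x,r_1)$ by
$s=f_x\,e^k$. Then $|f_x|=|s|$ and
\begin{equation}\label{alphaloc}
\alpha_s=\im\frac{df_x}{f_x}-kA .
\end{equation}

\begin{proposition}\label{Extension}
There are constants $\rho_0,C>0$ with the following property. For every
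$s\in\calE_k(\lambda)$ and $0<\rho\le\rho_0$ there is a continuous function
$M_\rho\ge0$ on $X$ such that:
\begin{enumerate}
\item[(a)] For each $x\in X$ the function $f_x$ extends holomorphically to
$D(4\rho)$, and
\[
\sup_{D(4\rho)}|f_x|\le M_\rho(x')\qquad\text{for all } x'\in Q(x,\rho).
\]
\item[(b)] $\displaystyle\norm{M_\rho}+\rho^{d/2}\sup_X M_\rho\le
e^{C(1+k\rho^2+\lambda\rho)}\norm{s}$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{Extension}}
Write $s=\sum c_j\psi_j$, where the $\psi_j$ are orthonormal and
$P_k\psi_j=\mu_j\psi_j$ with $\mu_j\le\lambda^2$. For $t\in\bbR$ put
\[
S(t,\cdot)=\sum_j c_j\cosh(t\sqrt{\mu_j})\,\psi_j .
\]
For negative $\mu_j$ the factor is a cosine. Hence
\begin{equation}\label{Sprop}
S(0,\cdot)=s,\qquad \partial_t^2S=P_kS,\qquad
\norm{S(t,\cdot)}\le e^{\lambda|t|}\norm{s}.
\end{equation}

Fix $x\in X$ and $0<r\le r_1/2$, and define $F$ on $(-1,1)^{d+1}$ by
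$S(rt,ry)=F(t,y)\,e^k$. Set $\Lambda=kr^2$ and
\[
b_j(y)=\frac{A_j(ry)}{r},\quad h^{ij}(y)=g^{ij}(ry),\quad
w(y)=\sqrt{\det g(ry)},\quad v(y)=V(ry).
\]
These functions and $1/w$ are holomorphic on $D(2)$, and are bounded there
uniformly in $x$ and $r$. For the $b_j$ this follows from (\ref{gauge}). The
equation in (\ref{Sprop}) becomes
\[
\partial_t^2F+\frac1w\sum_{j,l}(\partial_j-i\Lambda b_j)\,w\,h^{jl}\,
(\partial_l-i\Lambda b_l)F-\Lambda vF=0 .
\]

We remove the parameter $\Lambda$ by introducing two more variables. The
function
\[
G(t,y,\theta,\sigma)=e^{\Lambda(\sigma-i\theta)}F(t,y)
\]
satisfies $\partial_\theta G=-i\Lambda G$ and $\partial_\sigma G=\Lambda G$, so
that $(\partial_\theta^2+\partial_\sigma^2)G=0$. Therefore $\calL G=0$, where
\[
\calL=\partial_t^2+\partial_\theta^2+\partial_\sigma^2
+\frac1w\sum_{j,l}(\partial_j+b_j\partial_\theta)\,w\,h^{jl}\,
(\partial_l+b_l\partial_\theta)-v\,\partial_\sigma .
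\]
This operator involves neither $k$ nor $\lambda$. By the Cauchy estimates its
coefficients are bounded on $D(1)$, uniformly in $x$ and $r$. Its second-order
part is given by the real quadratic form
\[
\xi_t^2+\xi_\theta^2+\xi_\sigma^2+
\sum_{j,l}h^{jl}(\xi_j+b_j\xi_\theta)(\xi_l+b_l\xi_\theta),
\]
which is uniformly positive definite because the $b_j$ are bounded. So Lemma
\ref{Elliptic} applies with uniform constants. Restricting the extension of $G$
to $t=\theta=\sigma=0$ and undoing the dilation, we find that $f_x$ extends to
$D(\delta r)$, with
\begin{equation}\label{supf}
\sup_{D(\delta r)}|f_x|\le C_1e^{kr^2}
\Bigl(r^{-d-1}\int_{-r}^r\int_{Q(x,r)}|S(t,\cdot)|^2\,dt\Bigr)^{1/2}.
\end{equation}

Now let $\rho_0=\delta r_1/8$. Given $\rho\le\rho_0$, take $r=4\rho/\delta$ and
define
\[
M_\rho(x')=C_1e^{kr^2}
\Bigl(r^{-d-1}\int_{-r}^r\int_{B(x',2ar)}|S(t,\cdot)|^2\,dt\Bigr)^{1/2}.
\]
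If $x'\in Q(x,\rho)$ then $Q(x,r)\subset B(x',2ar)$, so (a) follows from
(\ref{supf}). Since balls of radius $2ar$ have measure at most $Cr^d$, Fubini's
theorem and (\ref{Sprop}) give
$\norm{M_\rho}\le Ce^{kr^2+\lambda r}\norm{s}$. Replacing the ball by all of $X$
gives $\sup M_\rho\le Cr^{-d/2}e^{kr^2+\lambda r}\norm{s}$. This proves (b).
\qed

\medskip
In particular $|s|^2$ is real-analytic. As $X$ is connected, the zero set of a
non-zero $s$ has measure zero, and none of the $f_x$ vanishes identically.

\section{The phase estimate}\label{phase.sec}

\subsection{Bounded holomorphic functions}
The integral of $|f'/f|$ over a real interval cannot be bounded in terms of the
growth of $f$, because $f$ may have zeros arbitrarily close to the interval. The
imaginary part behaves better, since a factor $z-w$ changes the argument by at
most $\pi$ along the whole real line.

\begin{lemma}\label{OneVar}
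There is an absolute constant $C$ with the following property. If $f\not\equiv0$
is holomorphic and $|f|\le1$ on $\{|z|<4\}\subset\bbC$, then for every
$p\in[-1,1]$,
\[
\int_{-1}^1\Bigl(\log\frac1{|f(t)|}+\Bigl|\im\frac{f'(t)}{f(t)}\Bigr|\Bigr)dt
\ \le\ C\log\frac1{|f(p)|}.
\]
\end{lemma}

\begin{proof}
Dividing out the finitely many zeros $w$ with $|w|<3$, we can write
\[
f=e^{-h}\prod_w\beta_w,\qquad \beta_w(z)=\frac{3(z-w)}{9-\bar wz},
\]
on $\{|z|<3\}$. Here $h$ is holomorphic, and $\re h\ge0$ by the maximum
principle. Under multiplication of functions, the left side of the asserted
inequality is subadditive and the right side is additive. So it suffices to
treat each factor separately.

For $e^{-h}$, Harnack's inequality gives $\re h\le C\re h(p)$ on $\{|z|\le2\}$.
The gradient estimate for harmonic functions then gives $|h'|\le C\re h(p)$ on
$[-1,1]$, as required.

For $\beta_w$ we use the identities
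\begin{align*}
1-|\beta_w(z)|^2&=\frac{(9-|z|^2)(9-|w|^2)}{|9-\bar wz|^2},\\
\frac{\beta_w'(z)}{\beta_w(z)}&=\frac1{z-w}+\frac{\bar w}{9-\bar wz}
=\frac{9-|w|^2}{(z-w)(9-\bar wz)} .
\end{align*}
Note that $6\le|9-\bar wz|\le12$ for $z\in[-1,1]$. The first identity shows that
$\log(1/|\beta_w(p)|)\ge c\,(9-|w|^2)$. It is therefore enough to bound the
integral by $C(9-|w|^2)$. If $|w|\ge2$, then $|z-w|\ge1$ and $|\beta_w|\ge1/4$
on $[-1,1]$, and the two identities give this bound pointwise. If $|w|<2$, we
need only bound the integral by a constant. This follows from the local
integrability of the logarithm and from
\[
\int_\bbR\Bigl|\im\frac1{t-w}\Bigr|\,dt\le\pi . \qedhere
\]
\end{proof}

\begin{lemma}\label{ManyVar}
Let $Q=[-1,1]^d$. If $f\not\equiv0$ is holomorphic and $|f|\le1$ on
$D(4)\subset\bbC^d$, then for every $p\in Q$,
\[
\int_Q\Bigl(\log\frac1{|f|}+\Bigl|\im\frac{df}{f}\Bigr|\Bigr)dy
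\ \le\ C_d\log\frac1{|f(p)|}.
\]
\end{lemma}

\begin{proof}
For $0\le j\le d$ let
\[
I_j=\int_{[-1,1]^j}\log\frac1{|f(y_1,\dots,y_j,p_{j+1},\dots,p_d)|}\,
dy_1\cdots dy_j .
\]
Applying Lemma \ref{OneVar} in the $j$-th variable and integrating over the
preceding ones, we get $I_j\le CI_{j-1}$. (On a line where $f$ vanishes
identically, both sides are infinite.) Hence
\[
\int_Q\log\frac1{|f|}\,dy=I_d\le C^dI_0=C^d\log\frac1{|f(p)|}.
\]
Next, apply Lemma \ref{OneVar} on almost every line parallel to the $j$-th axis,
and average the right side over the choice of the point on that line.
Integrating over the lines gives $\int_Q|\im(\partial_jf/f)|\,dy\le CI_d$.
\end{proof}

We can now combine this with the results of \S\ref{ext.sec}.

\begin{proposition}\label{Main}
Let $s\in\calE_k(\lambda)$ be non-zero, let $\rho\le\rho_0$, and let
$B=B(x,\rho/a)$. Then for every $x'\in B$ and every number $M\ge M_\rho(x')$,
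\begin{align}
\frac1{|B|}\int_B\log\frac{M}{|s|}&\le C\log\frac{M}{|s(x')|},\label{logbound}\\
\frac1{|B|}\int_B|\alpha_s|&\le
C\Bigl(k\rho+\frac1\rho\log\frac{M}{|s(x')|}\Bigr).\label{phasebound}
\end{align}
\end{proposition}

\begin{proof}
We have $B\subset Q(x,\rho)$, and both sets have measure comparable to $\rho^d$.
By Proposition \ref{Extension}(a), Lemma \ref{ManyVar} applies to the function
$y\mapsto f_x(\rho y)/M$, with $p$ the point corresponding to $x'$. This gives
(\ref{logbound}), and it bounds the average of $|\im(df_x/f_x)|$ over $B$ by
$C\rho^{-1}\log(M/|s(x')|)$. By (\ref{gauge}) we have $|kA|\le Ck\rho$ on $B$.
So (\ref{phasebound}) follows from (\ref{alphaloc}).
\end{proof}

\subsection{Proof of Theorem \ref{One}}
We may assume that $\norm{s}=1$.

We begin with the bound on $\Theta(s)$. Let $M=\sup_XM_{\rho_0}$. By Proposition
\ref{Extension},
\[
1\le\sup|s|\le M\le e^{C(k+\lambda)} .
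\]
Cover $X$ by finitely many balls $B_i$ of radius $\rho_0/a$, chosen once and for
all. Let $m_i$ be the average over $B_i$ of the non-negative function
$\log(M/|s|)$. One of the balls contains a point where $|s|\ge1$, and for that
ball (\ref{logbound}) gives $m_i\le C\log M$. If $B_i$ and $B_j$ meet, their
intersection has a fixed positive measure, so it contains a point where
$\log(M/|s|)\le Cm_i$. Then (\ref{logbound}) gives $m_j\le Cm_i$. Since $X$ is
connected, all the $m_i$ are at most $C\log M$, and
\begin{equation}\label{Thetabound}
\Theta(s)\le\int_X\log\frac M{|s|}\le C(k+\lambda).
\end{equation}

Now let $\rho\le\rho_0$ be arbitrary. Apply (\ref{phasebound}) with $x'=x$ and
$M=M_\rho(x)$, and integrate over $x\in X$. Balls of the same radius have
comparable measures, so Fubini's theorem gives
\[
\int_X|\alpha_s|\le
C\Bigl(k\rho+\frac1\rho\int_X\log M_\rho+\frac{\Theta(s)}{\rho}\Bigr).
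\]
By the concavity of the logarithm and Proposition \ref{Extension}(b),
\[
\int_X\log M_\rho\le\log\norm{M_\rho}\le C(1+k\rho^2+\lambda\rho).
\]
We conclude that
\begin{equation}\label{rhobound}
\int_X|\alpha_s|\le C\Bigl(\lambda+k\rho+\frac{1+\Theta(s)}{\rho}\Bigr)
\qquad\text{for all }\rho\le\rho_0 .
\end{equation}

If $1+\Theta(s)\le k\rho_0^2$, we take $\rho=\sqrt{(1+\Theta(s))/k}$ and obtain
the asserted bound on $\int_X|\alpha_s|$. Otherwise
$k\le\rho_0^{-1}\sqrt{k(1+\Theta(s))}$, and we take $\rho=\rho_0$. By
(\ref{Thetabound}) the right side of (\ref{rhobound}) is then at most
$C(\lambda+k)$, and the same bound follows. Finally, (\ref{Zdef}) gives
\begin{equation}\label{stokes}
|\inner{2\pi Z_s-k\omega}{\varphi}|=\Bigl|\int_X\alpha_s\wedge d\varphi\Bigr|
\le C\sup|d\varphi|\int_{\operatorname{supp}\varphi}|\alpha_s|,
\end{equation}
which yields the estimate in the flat norm. \qed

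\subsection{Proof of Theorem \ref{Two} and Corollary \ref{Equi}}
Let $r_0=\rho_0/a$. Given a ball $B$ of radius $r\le r_0$, put $\rho=ar$, and
choose $x'\in B$ with
\[
|s(x')|^2\ge\frac1{|B|}\int_B|s|^2\ge c\,\rho^{-d}\int_B|s|^2 .
\]
By the sup-norm bound in Proposition \ref{Extension}(b),
\[
\frac{M_\rho(x')^2}{|s(x')|^2}\le
e^{C(1+kr^2+\lambda r)}\,\frac{\norm{s}^2}{\int_B|s|^2}.
\]
Inserting this in (\ref{phasebound}), with $M=M_\rho(x')$, proves Theorem
\ref{Two}.

For the corollary, fix $r\le r_0$ and choose a maximal $r$-separated subset of
$E$. The balls of radius $r$ about its points cover $E$. The balls of half that
radius are disjoint, so the sum of the measures of the covering balls is bounded
independently of $r$. Apply Theorem \ref{Two} on each of these finitely many
balls. By the definition of $E$ and the hypothesis $\lambda_k=o(k)$,
\[
\limsup_{k\to\infty}\frac1k\int_E|\alpha_{s_k}|\le Cr .
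\]
Since $r$ is arbitrary, the limit is zero. The statements about currents follow
from (\ref{stokes}), once we observe that if $|s_k|^2$ converges weakly to a
measure, then the support of that measure is contained in $E$. \qed

\section{Constructing the extremal examples}\label{sharp.sec}

We first show that the bound of Theorem \ref{One} cannot be improved. We then
show that Corollary \ref{Equi} is not a consequence of the microlocal structure
of the projector.

\subsection{The lower bound}
The term $\sqrt k$ is present for every state. The reason is that vortices are
quantized while flux is not.

\begin{proposition}\label{Lower}
Suppose $\omega\not\equiv0$. Then there are constants $c,k_0>0$ such that for
all $k\ge k_0$, all $\lambda$ and all non-zero $s\in\calE_k(\lambda)$,
\[
\norm{2\pi Z_s-k\omega}_\flat\ge c\sqrt k .
\]
\end{proposition}

\begin{proof}
After renumbering the coordinates, we can find a cube $Q(x,2\rho)$ with
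$\rho\le\rho_0$, and a constant $b>0$, such that $b\le\omega_{12}\le2b$ on the
cube. Define $\epsilon$ by $kb\epsilon^2=\pi/4$, and take $k$ so large that
$\epsilon<\rho$. For $y\in Q(x,\rho)$ consider the square
\[
\Sigma_y=\{\,y+t_1e_1+t_2e_2\;;\;0\le t_1,t_2\le\epsilon\,\},
\]
where $e_1,e_2$ are the first two coordinate vectors. Then
$k\int_{\Sigma_y}\omega\in[\pi/4,\pi/2]$.

For almost every $y$ the analytic function $f=f_x$ is non-zero at the corners of
$\Sigma_y$. On each edge, $f$ is then the product of a real polynomial and a
nowhere vanishing function. So $f/\bar f$ extends to a piecewise smooth map from
$\partial\Sigma_y$ to the unit circle, with logarithmic derivative
$2i\im(df/f)$. It follows that $\int_{\partial\Sigma_y}\im(df/f)\in\pi\bbZ$. By
(\ref{alphaloc}), the integrable function
\[
\Phi(y)=\int_{\partial\Sigma_y}\alpha_s
\]
therefore satisfies $|\Phi|\ge\pi/4$ almost everywhere on $Q(x,\rho)$.

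Let $\chi\in C_0^\infty(Q(x,\rho))$ with $|\chi|\le1$, and put
\[
\psi(y)=\int_0^\epsilon\!\!\int_0^\epsilon\chi(y-t_1e_1-t_2e_2)\,dt_1\,dt_2,
\qquad \varphi=\psi\,dy_3\wedge\dots\wedge dy_d .
\]
Then $|\partial_1\psi|$ and $|\partial_2\psi|$ are at most $2\epsilon$, so
$|d\varphi|\le C\epsilon$. Writing $\alpha_s=\sum\alpha_j\,dy_j$, we have by
Fubini's theorem
\[
|\inner{d\alpha_s}{\varphi}|
=\Bigl|\int(\alpha_1\partial_2\psi-\alpha_2\partial_1\psi)\,dy\Bigr|
=\Bigl|\int\chi\,\Phi\,dy\Bigr| .
\]
Taking the supremum over $\chi$ gives $\norm{d\alpha_s}_\flat\ge c/\epsilon$,
which is the claim.
\end{proof}

\subsection{Examples on the torus}
To see that the dependence on $\Theta$ is optimal, let $X$ be a flat elliptic
curve and $L$ a symmetric line bundle of degree one with constant curvature. Let
$\vartheta$ be a non-zero holomorphic section of $L$. Multiplication by an
integer $p$ pulls $L$ back to $L^{p^2}$, and pulls $\vartheta$ back to a
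holomorphic section $\sigma$ with $|\sigma(x)|=|\vartheta(px)|$. For $m\ge1$ put
$k=mp^2$ and $s=\sigma^m\in\calH_k$. Since multiplication by $p$ preserves the
measure,
\[
\Theta(s)=m\Bigl(\log\norm{\vartheta}_{L^{2m}}-\int_X\log|\vartheta|\Bigr),
\]
which lies between two positive constant multiples of $m$. On the other hand
$Z_s=mZ_\sigma$. So for $p^2\ge k_0$, Proposition \ref{Lower} applied to
$\sigma$ gives
\[
\norm{2\pi Z_s-k\omega}_\flat\ge c\,mp=c\sqrt{km}\ge c'\sqrt{k(1+\Theta(s))}.
\]
Thus Theorem \ref{One} is sharp over the whole range from $\Theta\asymp1$ to
$\Theta\asymp k$, even for holomorphic sections.

For the dependence on $\lambda$, take the trivial bundle on
$\bbR^2/2\pi\bbZ^2$, with $k=1$ and $V=0$, and let
\[
s=e^{ipy_1}\cos y_2+e^{-ipy_1}\sin y_2,\qquad \lambda^2=p^2+1 .
\]
Then $\norm s=1$, and the mean of $\log|s|$ in $y_1$ is
$\log\max(|\cos y_2|,|\sin y_2|)$. Hence $\Theta(s)\le\frac12\log2$. The winding
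number of $s$ in $y_1$ is $p$ times the sign of $\cos2y_2$. Testing against
$\varphi=\sin2y_2$ gives $\norm{Z_s}_\flat\ge c\lambda$.

\subsection{Smoothing perturbations}
We return to the symplectic case, with $V=-\trk$. We use two consequences of the
theorem of Borthwick and Uribe \cite{BU}. First,
$\Pi_k(x,x)/\dim\calH_k\to1$ uniformly in $x$. Second, $\Pi_k(x,x')$ and all of
its covariant derivatives are $O(k^{-\infty})$ when the distance from $x$ to
$x'$ is at least a constant times $k^{-1/4}$.

\begin{proposition}\label{Smoothing}
There are orthogonal projectors $\Pi_k'$, whose kernels differ from those of
$\Pi_k$ by $O(k^{-\infty})$ in every $C^l$ norm, and unit vectors $s_k'$ in the
range of $\Pi_k'$, such that $|s_k'|^2\to1$ weakly but the currents
$k^{-1}Z_{s_k'}$ are unbounded.
\end{proposition}

\begin{proof}
Let $\sigma$ be uniformly distributed on the unit sphere of $\calH_k$, and let
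$u$ be a continuous function. The mean of $\int u|\sigma|^2$ tends to $\int u$,
and its variance is $O(1/\dim\calH_k)$. A diagonal argument therefore produces
unit vectors $\sigma_k\in\calH_k$ with $|\sigma_k|^2\to1$ weakly.

Fix coordinates $y$ about some point, put $r=k^{-1/4}$, and let $\chi_k$ be the
characteristic function of $\{|y|<2r\}$. Then $\norm{\chi_k\sigma_k}\to0$. So
the states $s_k=\Pi_k((1-\chi_k)\sigma_k)$ also satisfy $|s_k|^2\to1$, and
$k^{-1}Z_{s_k}\to\omega/2\pi$ by Corollary \ref{Equi}. By the decay of the
kernel, $s_k$ and all of its covariant derivatives are $O(k^{-\infty})$ on
$\{|y|\le r\}$.

Let $h:\bbR^d\to\bbC$ be a smooth function which equals
$\frac12(|y|^2-\frac14+iy_d)$ for $|y|\le\frac23$, equals $1$ for $|y|\ge1$, and
is a convex combination of the two in between. Then $|h|\le1$, and $h$ vanishes
exactly on the sphere $\{|y|=\frac12,\ y_d=0\}$, where it vanishes
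transversally. Put
\[
m=k^d,\qquad \tilde s_k=h(y/r)^m\,s_k .
\]
The derivatives of $h(y/r)^m$ grow polynomially in $k$. Hence
$\tilde s_k-s_k=O(k^{-\infty})$ in every $C^l$ norm. The form
$\alpha_{\tilde s_k}$ is integrable, and $Z_{\tilde s_k}-Z_{s_k}$ is $m$ times
the current of integration over a $(d-2)$-sphere of radius $r/2$. Let $\varphi$
equal $y_1\,dy_2\wedge\dots\wedge dy_{d-1}$ near $y=0$ (for $d=2$, the function
$y_1$). By Stokes' theorem,
\[
k^{-1}\,|\inner{Z_{\tilde s_k}-Z_{s_k}}{\varphi}|
=c\,k^{-1}m\,r^{d-1}\longrightarrow\infty .
\]

Finally, let $s_k'=\tilde s_k/\norm{\tilde s_k}$, and let $\Pi_k'$ be the
orthogonal projector onto the span of $\tilde s_k$ and
$\calH_k\cap s_k^\perp$. The component of $\tilde s_k$ orthogonal to
$\calH_k\cap s_k^\perp$ differs from $s_k$ by $O(k^{-\infty})$ in every $C^l$
norm, because the $C^l$ norms of unit vectors in $\calH_k$ grow at most
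polynomially. So $\Pi_k'-\Pi_k$ is a difference of two rank-one projectors whose
kernels agree up to $O(k^{-\infty})$.
\end{proof}

\end{document}
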